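\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[plain]{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{noitemsep,topsep=2pt,label=\normalfont(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\heis}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
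\DeclareMathOperator{\arcsinh}{arcsinh}

\title{\large\bfseries ISOPERIMETRIC SURFACES IN THE SUB-LORENTZIAN HEISENBERG GROUP: EXISTENCE, REGULARITY AND CLASSIFICATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isoperimetric problem with prescribed boundary in the sub-Lorentzian Heisenberg group, in the class of all achronal surfaces. Maximisers exist. With no a priori regularity, we prove that every maximiser of positive area is a graph of class $W^{1,p}_\loc$ for all $p<2$, ruled almost everywhere by null lines or by horizontal lifts of spacelike curves of one constant curvature. The range of exponents is optimal. We then classify the entire spacelike $C^1$ graphs of constant mean curvature, without symmetry assumptions, and determine which of them are locally isoperimetric. This includes a Calabi--Bernstein theorem. Finally, we solve an asymptotic Plateau problem. It shows that the surfaces conjectured by Borza, Pinamonti and Zoghlami are global maximisers and are characterised by their behaviour at infinity, but belong to an infinite-dimensional family of global maximisers.
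\end{abstract}

\noindent\textbf{\textit{Keywords---}} Sub-Lorentzian Heisenberg group, isoperimetric problem, Plateau problem, regularity

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 53C17, 49Q05, 49N60

{\small\tableofcontents}

\section{Introduction}

In the sub-Lorentzian Heisenberg group $\heis$, the contact planes carry a left-invariant metric of signature $(1,1)$, and signals travel along horizontal causal curves. The causal structure is explicit \cite{Gro06}, but the synthetic timelike curvature bounds fail \cite{BRZ25}. The Lorentzian isoperimetric inequalities of \cite{BE99,CM24} therefore do not apply. Borza, Pinamonti and Zoghlami \cite{BPZ26} began the study of the isoperimetric problem in $\heis$. They proved that spacelike maximisers of class $C^2$ have constant horizontal mean curvature, classified the boost-symmetric surfaces with this property, and conjectured that the maximisers belong to one family $S_{(C,0)}$, $C>0$, in their list. This leaves three questions: whether maximisers exist, whether they have any regularity, and what they are when no symmetry is imposed. We address all three for the problem with prescribed boundary and volume.

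In Minkowski space the corresponding theory is classical. Bartnik and Simon \cite{BS82} solved the Plateau problem for prescribed mean curvature, and showed that solutions are smooth away from null segments ending on the boundary; see \cite{Bar88} for general spacetimes. Entire maximal graphs are planes \cite{Cal70,CY76}, and entire graphs of nonzero constant mean curvature are described by their behaviour at infinity \cite{Tre82,BSS19}. These results use the ellipticity of the equation, and the variational theory also uses the concavity of the area. Both are lost in $\heis$. An achronal surface is the graph of a function $\phi$ that is a priori only $\frac12$-H\"older continuous, and its area is
\[
\int\sqrt{1-\theta^2}\,dy\,dw,\qquad \theta=\phi_y+(\phi^2/2)_w\in[-1,1].
\]
Graphs with bounded $\theta$ can have Euclidean dimension $5/2$ \cite{KS04}. Adding a small test function to $\phi$ may make $\theta$ unbounded, so that even the first variation is not available.

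Similar difficulties are familiar in the sub-Riemannian Heisenberg group, see the discussion in \cite{You22}. Stationary surfaces there are ruled if they are assumed to be $C^2$, $C^1$ or Lipschitz in the Euclidean sense \cite{RR08,CHY09,NS19}. Capogna, Citti and Manfredini \cite{CCM09} obtained regularity for limits of Riemannian minimal graphs, assuming a uniform Lipschitz bound. In a recent preprint, Chen, Kao and Lien \cite{CKL26} prove Pansu's conjecture by approximating a minimiser with solutions of penalised elliptic problems and using their second variation. The sub-Lorentzian problem has a further obstacle: the integrand is singular at $|\theta|=1$, and nothing keeps a maximiser away from this constraint.

Our main result is Theorem~\ref{thm:main}. Maximisers exist for arbitrary achronal boundary data and every attainable volume (Proposition~\ref{prop:existence}), and the theorem says the following.
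\begin{quote}
\emph{Every isoperimetric achronal graph of positive area belongs to $W^{1,p}_\loc$ for all $p<2$. There is a constant $k$ such that almost every point of the graph is interior to a horizontal arc in the graph which is either the lift of a spacelike curve of constant curvature $k$, or a null segment. Almost all the null segments extend, in at least one direction, to the boundary.}
\end{quote}
The same holds for solutions of the Plateau problem, with $k=0$. The conclusion fails for $p=2$ (Example~\ref{ex:sharp}). We select the given maximiser by a penalisation and then regularise, as in \cite{CL12,CKL26}. The new ingredient is Proposition~\ref{prop:estimate}, an interior Sobolev estimate for the regularised equation. It requires neither a Lipschitz bound nor stability, and it does not deteriorate when the surface becomes null.

In Section~\ref{sec:entire} we classify the entire spacelike $C^1$ graphs of constant mean curvature. After normalising a nonzero curvature to $k=1$, they are the surfaces
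\[
(s,t)\longmapsto \eta(s)\ast(\cosh t,\sinh t,t/2),
\]
where the velocity $\dot\eta=a_1X+a_2Y+a_3Z$ lies in an explicit cone. Unlike in Minkowski space, they need not be maximisers. We show in Theorem~\ref{thm:stable} that stability is equivalent to maximality among all nearby achronal surfaces, and we determine when it holds. The outcome is given in Table~\ref{tab:entire}. The first row is a Calabi--Bernstein theorem, and its proof follows the sub-Riemannian pattern of \cite{BSV07,HRR10,GR15,NS19}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Curvature & Constant mean curvature & Locally isoperimetric\\
\hline
$k=0$ & ruled by horizontal lines & vertical planes\\
\hline
$k=1$ & $a_3+a_1\sinh t-a_2\cosh t>0$ for all $t$ & $a_2\le-|a_1|$, \ $a_3\ge0$\\
\hline
\end{tabular}
\caption{Entire spacelike $C^1$ graphs. The curve $\eta$ is normalised by \eqref{eq:normalised}.}
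\label{tab:entire}
\end{table}

We finally return to the conjecture of \cite{BPZ26}. Let $\rho=x^2-y^2$, and let $f_\pm$ be bounded $C^1$ functions with $|f_\pm'|\le1$. We prove in Theorem~\ref{thm:asymptotic} that exactly one entire achronal surface in $\{x>|y|\}$ maximises area minus volume under all compact perturbations and satisfies
\begin{equation}\label{eq:asymptotics}
4|z|=\rho+2\log\rho-2f_\pm(\log(x\pm y))+o(1)\qquad\text{as }\rho+|z|\to\infty,\quad \mp z\ge0 .
\end{equation}
Constant data give precisely the surfaces $S_{(C,0)}$ and their vertical translates. All other data give global maximisers with no continuous symmetry. Thus, for prescribed boundary, the conjectured surfaces are isoperimetric but are not the only isoperimetric surfaces. The cone problems formulated in \cite{BPZ26} also let the boundary move. Our interior results apply to them (Remark~\ref{rem:cones}), but we do not study their free boundary.

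\section{Achronal surfaces in the Heisenberg group}

\subsection{Future sets and achronal graphs}

We use the conventions of \cite{BPZ26}. The group $\heis$ is $\R^3$ with the law
\[
(x,y,z)\ast(x',y',z')=\bigl(x+x',y+y',z+z'+\tfrac12(xy'-x'y)\bigr)
\]
and Lebesgue measure. The horizontal fields $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$ are orthonormal, $X$ is timelike and future-directed, and $Z=[X,Y]=\partial_z$. The chronological future of the identity is $I^+(e)=\{x>0,\ 4|z|<x^2-y^2\}$, and its closure is the causal future.

Put $w=z+xy/2$, and write $[x,y,w]$ for the point with these coordinates. Then
\[
[x,y,w]\ast[x',y',w']=[x+x',y+y',w+w'+xy'],\qquad X=\partial_x,\qquad Y=\partial_y+x\partial_w .
\]
For $k\in\R$, a \emph{$k$-ruling} is a curve $y\mapsto[x(y),y,w(y)]$ satisfying
\begin{equation}\label{eq:ruling}
w'=x,\qquad x'=\theta,\qquad \theta'=k(1-\theta^2)^{3/2},\qquad |\theta|\le1 .
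\end{equation}
We call $\theta$ its slope. If $|\theta|=1$, it is a horizontal null line. Otherwise it is the horizontal lift of a spacelike line when $k=0$, and of a spacelike hyperbola of radius $1/|k|$ when $k\ne0$.

A \emph{future set} is a nonempty open set $E\ne\heis$ with $I^+(E)\subseteq E$. Future-directed causal curves cannot leave $E$, and $\partial E$ is achronal. For any point $P$, each integral curve of $X$ starts in $I^-(P)$ and ends in $I^+(P)$. Hence $E=E_\phi:=\{x>\phi(y,w)\}$ for a function $\phi:\R^2\to\R$. The achronality of its graph reads
\begin{equation}\label{eq:achronal}
(x'-x)^2\le(y'-y)^2+|4(w'-w)-2(x+x')(y'-y)|,
\end{equation}
where $x=\phi(y,w)$ and $x'=\phi(y',w')$. We call a function satisfying \eqref{eq:achronal} \emph{achronal}. It is locally $\frac12$-H\"older continuous, and its epigraph is a future set. By \eqref{eq:achronal}, the achronal functions obeying a given bound at one point form a compact set for locally uniform convergence. Every nonempty achronal set $\Sigma$ lies in such a graph, namely $\partial I^+(\Sigma)$.

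\subsection{The area of an achronal graph}

Let $\sigma_\phi$ be the image of $dy\,dw$ on the graph of an achronal function $\phi$. The distributions $(X\pm Y)\one_{E_\phi}$ are nonnegative. Therefore
\begin{equation}\label{eq:derivatives}
X\one_{E_\phi}=\sigma_\phi,\qquad Y\one_{E_\phi}=-\theta_\phi\,\sigma_\phi,\qquad \theta_\phi=\phi_y+(\phi^2/2)_w,
\end{equation}
with $|\theta_\phi|\le1$. The last identity holds in distributions, and follows by testing the second with functions independent of $x$ near the graph. The \emph{area} over $O\subseteq\R^2$ and, where $|\theta_\phi|<1$, the \emph{horizontal unit normal} are
\[
A(\phi;O)=\int_O\sqrt{1-\theta_\phi^2}\,dy\,dw,\qquad \nu_\phi=\frac{X+\theta_\phi Y}{\sqrt{1-\theta_\phi^2}} .
\]
For a spacelike $C^1$ graph, $A$ is the flux of $\nu_\phi$, which is the area used in \cite{BPZ26}. If $u-\phi$ has compact support, $A(u)-A(\phi)$ denotes the difference of the areas over a large disc. Locally uniform convergence of achronal functions implies weak$^*$ convergence of the functions $\theta$, so the area over a bounded set is upper semicontinuous.

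We shall compare areas by calibration.

\begin{lemma}\label{lem:calibration}
Let $\phi,u$ be achronal, with $K=\overline{E_\phi\triangle E_u}$ compact. Let $W=W_1X+W_2Y$ be a continuous future-directed unit timelike field near $K$, with bounded distributional divergence. If $W=\nu_\phi$ holds $\sigma_\phi$-almost everywhere on $K$, then
\[
A(u)-A(\phi)\le\int(\one_{E_\phi}-\one_{E_u})\Div W .
\]
Equality implies that $W=\nu_u$ holds $\sigma_u$-almost everywhere on $K$.
\end{lemma}
\begin{proof}
The measures in \eqref{eq:derivatives} for $\phi$ and $u$ agree outside $K$. Cutting off $W$ and smoothing its coefficients by group convolution, we obtain
\begin{equation}\label{eq:green}
\int_K(W_1-\theta_uW_2)\,d\sigma_u-\int_K(W_1-\theta_\phi W_2)\,d\sigma_\phi=\int(\one_{E_\phi}-\one_{E_u})\Div W .
\end{equation}
If $W_1\ge\sqrt{1+W_2^2}$ and $|\theta|\le1$, then $W_1-\theta W_2\ge\sqrt{1-\theta^2}$. Equality holds exactly when $|\theta|<1$ and $W$ is the corresponding normal.
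\end{proof}

Achronal graphs can be smoothed without loss of area.

\begin{lemma}\label{lem:smoothing}
Let $\phi$ be achronal and $O$ bounded and open. There are smooth achronal functions $\phi_j\to\phi$, locally uniformly, with $\liminf A(\phi_j;O)\ge A(\phi;O)$.
\end{lemma}
\begin{proof}
Let $\kappa_j\ge0$ be mollifiers such that the sets $\{\kappa_j>0\}$ are balls shrinking to $e$, and put $f_j(P)=\int_{E_\phi}\kappa_j(P\ast Q^{-1})\,dQ$. This function is nondecreasing along future-directed causal curves, and
\[
(Xf_j,Yf_j)(P)=\int\kappa_j(P\ast Q^{-1})\,(1,-\theta_\phi)\,d\sigma_\phi(Q).
\]
If $0<f_j(P)<1$, the connected open set on which the kernel is positive meets the graph, so $Xf_j(P)>0$. Thus for $0<c<1$ the set $\{f_j=c\}$ is the graph of a smooth achronal function $\phi_{j,c}$. Each of its points lies on a small left translate of the graph of $\phi$, so $\phi_{j,c}\to\phi$ locally uniformly, and uniformly in $c$. A change of variables and Jensen's inequality give
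\[
\int_0^1A(\phi_{j,c};O)\,dc=\int_{\R\times O}\sqrt{(Xf_j)^2-(Yf_j)^2}
\ge\int\!\!\int_{\R\times O}\kappa_j(P\ast Q^{-1})\,dP\,\sqrt{1-\theta_\phi^2}\,d\sigma_\phi(Q).
\]
By Fatou's lemma, the lower limit is at least $A(\phi;O)$. We conclude by choosing suitable levels $c_j$.
\end{proof}

\subsection{The isoperimetric problem with prescribed boundary}

The signed volume between the graphs of $\phi$ and $u$ is $\int(u-\phi)$.

\begin{definition}\label{def:isoperimetric}
Let $\cU\subseteq\heis$ be open and $\phi$ achronal. A \emph{competitor} is an achronal function $u$ with $E_u\triangle E_\phi\Subset\cU$. We say that $\phi$, or its graph, is \emph{isoperimetric in $\cU$} if $A(u)\le A(\phi)$ for every competitor with $\int(u-\phi)=0$. It is a \emph{$k$-maximiser in $\cU$} if
\[
A(u)-A(\phi)\le k\int(u-\phi)\qquad\text{for every competitor }u .
\]
\end{definition}

Every $k$-maximiser is isoperimetric, and the $0$-maximisers are the solutions of the Plateau problem.

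\begin{proposition}\label{prop:existence}
Let $\phi_0$ be achronal, let $O$ be bounded and open, and let $\mathcal A$ be the class of achronal functions equal to $\phi_0$ outside $O$. The area has a maximiser on every nonempty set $\{u\in\mathcal A:\int(u-\phi_0)=v\}$, and this maximiser is isoperimetric in $\R\times O$. For every $k$, the class $\mathcal A$ also contains a $k$-maximiser in $\R\times O$.
\end{proposition}
\begin{proof}
The class $\mathcal A$ is compact, the volume is continuous, and the area is upper semicontinuous.
\end{proof}

\begin{remark}\label{rem:cones}
In \cite{BPZ26}, the volume of a compact surface in $I^+(e)$ is that of its geodesic cone from $e$. The timelike geodesics from $e$ foliate $I^+(e)$, and each meets an achronal graph at most once. A small interior perturbation from $\phi$ to $u$ therefore changes the cone volume by $\int(u-\phi)$, and keeps the directions of the cone fixed. A maximiser of a cone problem among achronal surfaces is thus isoperimetric near its interior, wherever no additional constraint restricts these perturbations.
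\end{remark}

\section{Regularity of isoperimetric surfaces}

\subsection{A uniform estimate for the regularised equation}

Fix a smooth function $\varsigma\ge1$ on $\R$ with $\varsigma(t)=1$ for $t\le0$, and $\varsigma(t)\ge t^{3/2}$ for $t\ge0$ with equality for $t\ge2$. For $0<\eps<1/4$, set
\[
m_\eps(\theta)=\eps\,\varsigma\bigl(\eps^{-2/3}(1-\theta^2)\bigr),\qquad m_0(\theta)=(1-\theta^2)_+^{3/2}.
\]
Then $m_\eps\ge m_0$, $m_\eps\to m_0$ uniformly, and $m_\eps(\theta)=\eps$ for $|\theta|\ge1$. For $i=0,1,2$ we have $|m_\eps^{(i)}|\le C((1-\theta^2)_++\eps^{2/3})^{3/2-i}$. In particular,
\begin{equation}\label{eq:m}
m_\eps+|m_\eps'|+m_\eps|m_\eps''|+m_\eps|m_\eps''|^2\le C
\end{equation}
with $C$ independent of $\eps$. For a smooth function $u$ we write
\[
D=\partial_y+u\partial_w,\qquad \theta=Du,\qquad r=u_w,
\]
and we consider the elliptic equation
\begin{equation}\label{eq:pde}
D\theta+\eps\,m_\eps(\theta)\,r_w=m_\eps(\theta)\,h(u,y,w).
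\end{equation}

To estimate $r$, we differentiate in $w$ and test with a bounded increasing function of $r$, as in the classical $BV$ estimate for viscous conservation laws. The test function is chosen so that the commutator of $D$ and $\partial_w$ produces a coercive term.

\begin{proposition}\label{prop:estimate}
Let $O\subseteq\R^2$ be open, $K\subseteq O$ compact, and $1<p<2$. Let $u\in C^\infty(O)$ solve \eqref{eq:pde}, and suppose that
\[
|u|\le M,\qquad \|h\|_{C^1([-M,M]\times O)}\le M,\qquad \int_O\bigl(\eps r^2+\eps^{-1}(|\theta|-1)_+^2\bigr)\le M .
\]
Then, with a constant depending only on $M,p,K,O$,
\[
\int_K\Bigl(|r|^p+\frac{\theta_w^2+\eps\,m_\eps(\theta)\,r_w^2}{1+r^2}\Bigr)\le C .
\]
\end{proposition}
\begin{proof}
We write $m,m',m''$ for $m_\eps$ and its derivatives at $\theta$, and $h$ for the composite function $h(u,y,w)$. For $\psi\in C^1_c(O)$,
\begin{equation}\label{eq:identities}
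Dr=\theta_w-r^2,\qquad \int(D\psi+r\psi)=0,\qquad \int\theta_w\,D\psi=\int\psi_w\,D\theta .
\end{equation}
The last identity holds because the two integrands differ by the Jacobian $\psi_y\theta_w-\psi_w\theta_y$. For a smooth function $F(r)$, put $\Pi_F=r(F-rF')$. The first two identities, the second applied to $\psi F(r)$, give
\begin{equation}\label{eq:parts}
\int\psi F'\,\theta_w=-\int F\,D\psi-\int\psi\,\Pi_F .
\end{equation}

\emph{Step 1: the test function.} Define
\[
\Phi=r(1+r^2)^{\frac{p-2}2}+\frac r{1+\eps r^2},\qquad
\Pi:=\Pi_\Phi=(2-p)r^4(1+r^2)^{\frac{p-4}2}+\frac{2\eps r^4}{(1+\eps r^2)^2}.
\]
Then $-\frac18\le\Phi'\le2$, and
\begin{equation}\label{eq:coercive}
|r|^p\le C(1+\Pi),\qquad \eps r^4\le13\,\Pi\quad\text{if }\eps r^2\le4 .
\end{equation}
Let $L\ge1$ be a constant to be chosen. Define $S$ and $\Psi$ by
\[
S'=\frac{1+\Phi'}{L^2+r^2},\qquad \Psi'=S,\qquad S(0)=\Psi(0)=0 .
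\]
Thus $S'$ is comparable to $(L^2+r^2)^{-1}$. Using $(\Psi-rS)'=-rS'$, we get
\begin{equation}\label{eq:S}
|S|\le5/L,\qquad |\Psi|\le5|r|/L,\qquad |\Pi_\Psi|\le2|r|\log(1+r^2).
\end{equation}
Let $q=(1+p)/2$. Taking a high power of a cut-off function, we find $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, $\chi=1$ on $K$, $|\nabla\chi|^2\le C\chi$, and $|\nabla\chi|+|\nabla^2\chi|\le C\chi^{q/p}$. It suffices to bound
\[
\cE=\int\chi\bigl(S'\theta_w^2+\eps mS'r_w^2+\Pi\bigr).
\]
Take $\psi=\chi S(r)$ in the last identity of \eqref{eq:identities}. By \eqref{eq:pde},
\[
\int\chi S'\theta_w(\theta_w-r^2)+\int S\theta_w\,D\chi=\int(\chi_wS+\chi S'r_w)(mh-\eps mr_w).
\]
We substitute $r^2S'=1+\Phi'-L^2S'$ and apply \eqref{eq:parts} to $\Phi$ and $\Psi$. The result is
\begin{equation}\label{eq:energy}
\begin{aligned}
\cE={}&\int\bigl(\Psi D^2\chi+(\Pi_\Psi-\Phi)D\chi+\chi_w(Smh-\theta)\bigr)\\
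&-L^2\int\chi S'\theta_w-\int\eps mS\chi_wr_w+\int\chi mhS'r_w .
\end{aligned}
\end{equation}

\emph{Step 2: the first three integrals.} Call a term \emph{harmless} if, for every $\delta>0$, its modulus is at most $\delta\cE+C$, where $C$ depends only on $\delta$, $L$ and the data. By \eqref{eq:coercive} and Young's inequality, $\int\chi^{q/p}(1+|r|^q)$ is harmless. The hypothesis bounds the integral of $(|\theta|-1)_+(1+|r|)$ over the support of $\chi$. Since
\[
D^2\chi=\chi_{yy}+2u\chi_{yw}+u^2\chi_{ww}+\theta\chi_w,
\]
the first integral in \eqref{eq:energy} is harmless. So are the next two, by the Cauchy--Schwarz inequality: $\int\chi S'$ is bounded, and $\eps m\chi_w^2/(\chi S')\le C\eps(L^2+r^2)$ has bounded integral over $\{\chi>0\}$.

\emph{Step 3: the last integral.} Here $C_0$ denotes constants that depend on the data but not on $L$. Let $\zeta$ be a cut-off function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Psi_1(r)=\Psi(r)\zeta(\sqrt\eps\,r)$, and split
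\[
S'=\Psi_1''+R,\qquad R=(1-\zeta)S'-2\sqrt\eps\,S\zeta'-\eps\Psi\zeta'' .
\]
The function $R$ vanishes for $\eps r^2\le1$, and $\Psi_1$ vanishes for $\eps r^2\ge4$. In the intermediate range, $r^2\le13\,\Pi$. Hence \eqref{eq:coercive} and \eqref{eq:S} yield
\begin{equation}\label{eq:split}
\frac{R^2}{\eps S'}+\frac{\eps\Psi_1^2}{S'}\le C_0\Bigl(1+\frac\Pi{L^2}\Bigr),\qquad
|\Pi_{\Psi_1}|\le|\Pi_\Psi|+\frac{C_0}L\Pi,\qquad |\Psi_1'|\le C_0 .
\end{equation}
We integrate by parts in $w$ and then use \eqref{eq:parts} with $\psi=\chi hm'$:
\begin{align*}
\int\chi mh\Psi_1''r_w={}&-\int m\Psi_1'(\chi h)_w+\int\Psi_1m'D(\chi h)\\
&+\int\chi h\Psi_1m''(mh-\eps mr_w)+\int\chi hm'\,\Pi_{\Psi_1}.
\end{align*}
Recall \eqref{eq:m}, and note that $|\theta|\le1$ wherever $m'\ne0$. Up to harmless terms, the last integral of \eqref{eq:energy} is therefore at most
\[
C_0\int\chi\Bigl(m|R||r_w|+\eps m|m''||\Psi_1||r_w|+\frac\Pi L\Bigr).
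\]
By Young's inequality, \eqref{eq:m} and \eqref{eq:split}, this is at most $(\frac14+C_0/L)\cE+C$. We choose $L$ large and then $\delta$ small, and absorb the multiples of $\cE$ into the left-hand side of \eqref{eq:energy}.
\end{proof}

\subsection{Penalisation and elliptic approximation}

In the rest of this section $\phi$ is achronal, $\cU$ is open, and
\[
O=\{(y,w):[\phi(y,w),y,w]\in\cU\}.
\]
We assume that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $\phi$ is isoperimetric in $\cU$ and $A(\phi;O)>0$;
\item $\phi$ is a $k$-maximiser in $\cU$.
\end{enumerate}
Fix a smooth open set $O'\Subset O$, with $A(\phi;O')>0$ in case (A).

We use two facts about sets $E$ of locally finite horizontal perimeter, that is, sets for which $X\one_E$ and $Y\one_E$ are Radon measures. First, a sequence of sets with locally bounded perimeters has a subsequence converging in $L^1_\loc$ \cite{GN96}. Second, at almost every point $P$ for the perimeter measure, the blow-ups of $P^{-1}\ast E$ by Heisenberg dilations converge in $L^1_\loc$ to $\{n_1x+n_2y>0\}$, where $(n_1,n_2)$ is the density of $(X\one_E,Y\one_E)$ at $P$ \cite[Theorem~4.1]{FSS01}.

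Every closed set is the zero set of a smooth nonnegative function. We can therefore choose a smooth function $\omega$ on $\R\times\overline{O'}$ with
\[
\sgn\omega=\sgn(x-\phi(y,w)),\qquad |\omega|\le\tfrac12\ \text{ if }|x-\phi|\le1,\qquad |\omega|=2\ \text{ if $|x|$ is large}.
\]
Set $\Lambda(u)=\int_{O'}\int_\phi^u\omega\,dx\,dy\,dw\ge0$. The next lemma removes the volume constraint.

\begin{lemma}\label{lem:penalty}
In case {\normalfont(A)} there is $N>0$ such that every achronal $u\ne\phi$ with $u=\phi$ outside $O'$ satisfies
\[
A(u)-A(\phi)<N\Lambda(u)+N\Bigl|\int(u-\phi)\Bigr| .
\]
\end{lemma}
\begin{proof}
Since $A(\phi;O')>0$, the blow-up of $E_\phi$ at some point over $O'$ is $\{x>\theta_0y\}$ with $|\theta_0|<1$. By compactness of achronal functions, the rescaled graphs converge locally uniformly. Choose $0<\alpha<1$ so small that the functions
\[
\psi_t^\pm=\theta_0y\pm\alpha(y^2+w^2+t),\qquad |t|\le1,
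\]
have $|\theta_{\psi_t^\pm}|<1$ on the closed unit disc $B$. For each sign, their normals form a smooth field on the region swept out by the graphs. Let $C_1$ bound the divergences of these two fields. After a left translation and a dilation, which we make before choosing $\omega$ and which do not affect the problem, we may assume that $B\subseteq O'$ and $|\phi-\theta_0y|<\alpha/4$ on $B$.

Let $u$ be achronal with $|u-\theta_0y|<\alpha/4$ on $B$. For $|t|\le\frac12$, put $u_t=\min(u,\psi_t^+)$ on $B$ and $u_t=u$ elsewhere. We have $\psi_t^+>u$ on $\partial B$, and future-directed causal curves cross the graph of $\psi_t^+$ over $B$ only upwards. Hence $u_t$ is achronal. The function $v(t)=\int(u-u_t)$ is continuous, with $v(\frac12)=0<v(-\frac12)$. For all but countably many $t$, the set $B\cap\{u=\psi_t^+\}$ is null. For these $t$, Lemma~\ref{lem:calibration} and the bound on $\omega$ give
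\begin{equation}\label{eq:fix}
A(u)-A(u_t)\le C_1v(t),\qquad \Lambda(u_t)-\Lambda(u)\le\tfrac12v(t).
\end{equation}
Thus arbitrarily small positive volumes can be removed at a linear cost. They can be added in the same way, using $\max(u,\psi_t^-)$.

Let $u_N$ be any maximiser of $A(u)-A(\phi)-N\Lambda(u)-N|\int(u-\phi)|$ among achronal functions equal to $\phi$ outside $O'$. Comparison with $\phi$ gives $\Lambda(u_N)\le|O'|/N$. By compactness, all these maximisers are uniformly close to $\phi$ when $N$ is large. If also $N>2C_1$, then \eqref{eq:fix} and its counterpart force $\int(u_N-\phi)=0$. As $u_N$ is a competitor, $A(u_N)\le A(\phi)$. It follows that $\Lambda(u_N)=0$, so $\phi$ is the only maximiser.
\end{proof}

We can now approximate $\phi$ by solutions of \eqref{eq:pde}. In case (B) we set $N=|k|+1$.

\begin{proposition}\label{prop:approximation}
There are $\eps_j\to0$, constants $|k_j|\le N$, and uniformly bounded solutions $u_j\in C^\infty(O')$ of \eqref{eq:pde} with $\eps=\eps_j$ and $h=k_j+N\omega$, such that
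\[
u_j\to\phi,\quad\theta_j\to\theta_\phi\quad\text{in }L^2(O'),\qquad \int_{O'}\eps_jr_j^2\to0,\qquad \int_{O'}(|\theta_j|-1)_+^2\le C\eps_j .
\]
In case {\normalfont(B)} one has $k_j=k$.
\end{proposition}
\begin{proof}
We treat case (A). In case (B), replace the term $N|\int(u-\phi)|$ below by $k\int(u-\phi)$, and use Definition~\ref{def:isoperimetric} instead of Lemma~\ref{lem:penalty}.

Let $G_0(\theta)=-\sqrt{1-\theta^2}$. Define $G_\eps$ on $\R$ by $G_\eps''=1/m_\eps$, $G_\eps(0)=-1$ and $G_\eps'(0)=0$. Then $G_\eps\le G_0$ on $[-1,1]$, with equality where $1-\theta^2\ge2\eps^{2/3}$. If $\bar\theta$ is the truncation of $\theta$ to $[-1,1]$, it follows that
\begin{equation}\label{eq:G}
G_\eps(\theta)\ge G_0(\bar\theta)-\sqrt2\,\eps^{1/3}+\frac1{2\eps}(|\theta|-1)_+^2 .
\end{equation}
Take $\phi_j$ from Lemma~\ref{lem:smoothing}, and choose $\eps_j\to0$ with $\eps_j\int_{O'}(\partial_w\phi_j)^2\to0$. Let $M$ bound all $|\phi_j|$ on $O'$, and be so large that $\omega=2\sgn x$ for $|x|\ge M$. Let $\beta\in C_c^\infty(\R)$ satisfy $\beta(x)=x$ for $|x|\le M$. On $\phi_j+W^{1,2}_0(O')$ consider
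\[
I_j(u)=\int_{O'}\Bigl(G_{\eps_j}\bigl(u_y+\beta(u)u_w\bigr)+\frac{\eps_j}2u_w^2\Bigr)+N\Lambda(u)+N\Bigl|\int_{O'}(u-\phi)\Bigr| .
\]
For fixed $j$ the integrand is smooth, uniformly convex in the gradient, and of quadratic growth. Hence there is a minimiser $u_j$. It remains a minimiser if the last term is replaced by the local term $N\int|u-u_j|$. Minimisers of scalar integral functionals of quadratic growth, with smooth domain and boundary data, are H\"older continuous up to the boundary \cite[Chapter~7]{Giu03}.

The first variation of the first two terms of $I_j$ in a direction $v$ has modulus at most $N|\int v|$. Thus, for a constant $|k_j|\le N$, the function $u_j$ is a weak solution of
\[
(\partial_y+\beta(u)\partial_w)\,G_{\eps_j}'\bigl(u_y+\beta(u)u_w\bigr)+\eps_ju_{ww}=k_j+N\omega(u,y,w),
\]
understood in its variational divergence form. Bounded weak solutions of scalar, uniformly elliptic equations in divergence form, with smooth coefficients and natural quadratic growth, are smooth in the interior \cite[Chapters~4 and~5]{LU68}. At an interior maximum with $u_j>M$, the left-hand side would be nonpositive and the right-hand side positive. Minima are treated similarly. Therefore $|u_j|\le M$, and the equation is \eqref{eq:pde}.

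By construction,
\begin{equation}\label{eq:limsup}
\limsup I_j(u_j)\le\limsup I_j(\phi_j)\le-A(\phi;O').
\end{equation}
Together with \eqref{eq:G}, this gives the bound on $(|\theta_j|-1)_+$. Extend $u_j$ by $\phi_j$ outside $O'$. The identities \eqref{eq:derivatives} hold for these Sobolev functions. Their epigraphs thus have locally bounded horizontal perimeters, and a subsequence converges in $L^1_\loc$ to a set $F$. The negative parts of $(X\pm Y)\one_{E_{u_j}}$ tend to zero, so $(X\pm Y)\one_F\ge0$.

By group convolution, almost every $P\in F$ satisfies $|I^+(P)\setminus F|=0$. The union $E$ of these sets $I^+(P)$ is a future set, and $E\subseteq F\subseteq\overline E$ up to null sets. Hence $u_j\to u$ in $L^2(O')$, where $u$ is achronal and equals $\phi$ outside $O'$. By \eqref{eq:derivatives}, both $\theta_j$ and $\bar\theta_j$ converge weakly to $\theta_u$ in $L^2(O')$. Convexity of $G_0$, \eqref{eq:G} and \eqref{eq:limsup} now give
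\[
-A(u;O')+N\Lambda(u)+N\Bigl|\int(u-\phi)\Bigr|\le-A(\phi;O').
\]
Lemma~\ref{lem:penalty} implies that $u=\phi$. No energy is then lost in the limit, so $\int\eps_jr_j^2\to0$ and $\int G_0(\bar\theta_j)\to\int G_0(\theta_\phi)$. Since $G_0-\theta^2/2$ is convex, $\limsup\|\bar\theta_j\|_2\le\|\theta_\phi\|_2$. The convergence of $\bar\theta_j$, and hence of $\theta_j$, is therefore strong.
\end{proof}

\subsection{Ruled structure of maximisers}

We pass to the limit in the space of positions and slopes, where the equation becomes linear.

\begin{theorem}\label{thm:main}
Let $\phi$ be an achronal function which is isoperimetric in $\cU$ with $A(\phi;O)>0$, or which is a $k$-maximiser in $\cU$. Then the following hold.
\begin{enumerate}
\item $\phi\in W^{1,p}_\loc(O)$ for every $1\le p<2$.
\item There is $k\in\R$, equal to the given constant in the second case, such that for almost every $(y,w)\in O$ the graph contains an open arc, around $[\phi(y,w),y,w]$, of the $k$-ruling through this point with slope $\theta_\phi(y,w)$.
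\item For almost every $(y,w)\in O$ with $|\theta_\phi(y,w)|=1$, this null line stays in the graph, in at least one direction, for as long as it stays in $\cU$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:estimate} applies uniformly to the functions $u_j$ of Proposition~\ref{prop:approximation}. Hence $r_j$ converges weakly to $r=\phi_w$ in $L^p_\loc(O')$ for $1<p<2$. As $\phi_y=\theta_\phi-\phi r$, this proves (i). Moreover, for compact $K\subseteq O'$,
\[
\Bigl(\int_K\eps_jm_{\eps_j}(\theta_j)|\partial_wr_j|\Bigr)^2\le C\int_K\frac{\eps_jm_{\eps_j}(\theta_j)|\partial_wr_j|^2}{1+r_j^2}\int_K\eps_j(1+r_j^2)\longrightarrow0 .
\]
Along a subsequence $k_j\to k$. Since $\omega$ vanishes on the graph of $\phi$, equation \eqref{eq:pde} shows that $D\theta_j\to k\,m_0(\theta_\phi)$ in $L^1_\loc(O')$.

Let $\mu$ be the image of $dy\,dw$ under $(y,w)\mapsto(\phi,y,w,\theta_\phi)$, a Radon measure on $\widehat O=\R\times O\times\R$. Put
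\[
\mathcal X=\partial_y+x\partial_w+\theta\partial_x+k\,m_0(\theta)\partial_\theta .
\]
For $\psi\in C^1_c(\R\times O'\times\R)$, apply the second identity of \eqref{eq:identities} to $\psi(u_j,y,w,\theta_j)$. The convergences just established give
\begin{equation}\label{eq:kinetic}
\int(\mathcal X\psi+r\psi)\,d\mu=0 .
\end{equation}
If $A(\phi;O')>0$, at most one $k$ can satisfy \eqref{eq:kinetic}. Indeed, $\int m_0\psi_\theta\,d\mu\ne0$ when $\psi$ equals $\theta$ times a suitable cut-off function near the support of $\mu$. Thus $k$ does not change as $O'$ exhausts $O$, and \eqref{eq:kinetic} holds on $\widehat O$.

The field $\mathcal X$ is complete and of class $C^1$. Its orbits in $\{|\theta|\le1\}$ are the solutions of \eqref{eq:ruling}. Its flow defines $C^1$ coordinates $(y,\xi)\in\R\times\R^3$ in which $\mathcal X=\partial_y$. Disintegrate $\mu=\int\mu_\xi\,d\pi(\xi)$, and test \eqref{eq:kinetic} with products of functions of $y$ and of $\xi$. For $\pi$-almost every $\xi$ we obtain
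\[
r\in L^1_\loc(\mu_\xi),\qquad \partial_y\mu_\xi=r\mu_\xi\qquad\text{on }O_\xi=\{y:(y,\xi)\in\widehat O\}.
\]
A measure on an interval whose derivative is a measure has a density. Therefore $\mu_\xi=J_\xi\,dy$, with $J_\xi'=rJ_\xi\in L^1_\loc$, and $J_\xi$ is continuous. On the open set $\{J_\xi>0\}$ the curve $\xi$ lies in the graph for almost every $y$, and so for every $y$. These sets carry all of $\mu$, which proves (ii).

For (iii), we treat the slope $1$; the slope $-1$ is analogous. Fix rational numbers $y_0$ and $d>0$. Consider the null lines
\[
x=b+y-y_0,\qquad w=s+b(y-y_0)+\tfrac12(y-y_0)^2
\]
that lie in the graph for $|y-y_0|\le2d$. If two of them have the same $w$ at some $y$ in this range, they have the same $x$ there, and so coincide. Hence $b=b(s)$ is a $(2d)^{-1}$-Lipschitz function on a closed set, which we extend to $\R$. For $|y-y_0|<d$ the map $s\mapsto w$ is bi-Lipschitz. Differentiating $\phi(y,w)=b(s)+y-y_0$ at density points, we find
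\[
r=\frac{b'(s)}{1+b'(s)(y-y_0)}
\]
at almost every point of $O$ covered by these segments. Since $J_\xi'=rJ_\xi$, and there are countably many pairs $(y_0,d)$, for almost every null line $\xi$ the function $J_\xi$ is affine on each component of $\{J_\xi>0\}$. It cannot vanish at both ends of such a component. Thus one end is infinite or lies outside $O_\xi$, which is (iii).
\end{proof}

The range of exponents cannot be improved. The following surface belongs to a family known from the sub-Riemannian theory, see \cite{Rit09}.

\begin{example}\label{ex:sharp}
Let $0<c<1$ and $\phi=\sgn(w)\sqrt{2c|w|}$. The set $E_\phi=\{x|x|>2cw\}$ is a future set, because $(X\pm Y)(x|x|-2cw)\ge0$, and $\theta_\phi=c\sgn w$. The fields
\[
W^n=(1-c^2)^{-1/2}\bigl(X+c\tanh(nx)Y\bigr)
\]
have zero divergence, satisfy $W^n_1\ge\sqrt{1+(W_2^n)^2}$, and converge to $\nu_\phi$ almost everywhere on the graph. By \eqref{eq:green}, $\phi$ is a $0$-maximiser in $\heis$. However, $\phi\notin W^{1,2}_\loc$.
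\end{example}

\section{Characterisation of entire isoperimetric surfaces}\label{sec:entire}

\subsection{Entire surfaces of constant mean curvature}

An \emph{entire regular surface} is the graph of a function $\phi\in C^1(\R^2)$ with $|\theta_\phi|<1$. It is achronal, since future-directed causal curves cross it only upwards. This class contains all the entire achronal surfaces with the smoothness assumed in \cite{BPZ26}.

\begin{lemma}
Let $\Sigma$ be a nonempty, properly embedded, achronal $C^2$ surface without boundary, spacelike away from its characteristic points. Then $\Sigma$ is an entire regular surface.
\end{lemma}
\begin{proof}
The surface is a closed subset of an achronal graph. It is also open in the graph, by invariance of domain, so the two agree. Let $f$ be a local defining function, positive on the future side. Then $(X\pm Y)f\ge0$ on $\Sigma$. At a characteristic point, both functions attain their minimum on $\Sigma$, and $X,Y$ are tangent to $\Sigma$. Hence $XYf=YXf=0$ there. This gives $Zf=0$ and $df=0$, a contradiction. There are thus no characteristic points, and $Xf>|Yf|$ on $\Sigma$.
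\end{proof}

An entire regular surface is \emph{stationary} if the first derivative of $A(\phi+\tau v)$ vanishes at $\tau=0$ for every $v\in C_c^1$ with $\int v=0$. It is \emph{stable} if, in addition, the second derivative is nonpositive. Let
\[
\gamma(t)=(\cosh t,\sinh t,t/2)=\bigl[\cosh t,\sinh t,\tfrac12(t+\sinh t\cosh t)\bigr].
\]
The spacelike $1$-rulings are the left translates of $\gamma$. A $C^1$ curve $\eta=[x_0,y_0,w_0]:\R\to\heis$ is \emph{normalised} if $\eta(s)\ast\gamma$ meets $\{y=0\}$ at $w=s$, that is, if
\begin{equation}\label{eq:normalised}
w_0=s+x_0y_0+\tfrac12\Bigl(\arcsinh y_0+y_0\sqrt{1+y_0^2}\Bigr).
\end{equation}
Such a curve is given by two free functions $x_0,y_0$. We write $\dot\eta=a_1X+a_2Y+a_3Z$ and $\Sigma_\eta=\{\eta(s)\ast\gamma(t):s,t\in\R\}$.

\begin{proposition}\label{prop:entire}
An entire regular surface is stationary if and only if it is foliated by complete $k$-rulings for some constant $k$. The surfaces with $k=1$ are exactly the surfaces $\Sigma_\eta$, where $\eta$ is normalised and
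\begin{equation}\label{eq:J}
a_3+a_1\sinh t-a_2\cosh t>0\qquad\text{for all }s,t .
\end{equation}
Those with $k=0$ are exactly the surfaces $x=x_0(s)+\theta_0(s)y$, $w=s+x_0(s)y+\frac12\theta_0(s)y^2$, where $x_0,\theta_0\in C^1(\R)$, $|\theta_0|<1$, and $1+\dot x_0y+\frac12\dot\theta_0y^2>0$ for all $s,y$.
\end{proposition}

Any $k\ne0$ is reduced to $k=1$ by a dilation and, if necessary, the isometry $(x,y,z)\mapsto(-x,y,-z)$. With the sign convention of \cite{BPZ26}, the horizontal mean curvature is $-k$.

\begin{proof}
Let $w(y,s)$ solve $w_y=\phi(y,w)$ with $w(0,s)=s$. Since $w_{yy}=\theta$ is bounded, the solutions are global, and $(y,s)$ are $C^1$ coordinates on $\R^2$. The Jacobian $J=w_s$ is positive and satisfies $J_y=rJ$. We have
\begin{equation}\label{eq:variation}
\theta_{\phi+\tau v}=\theta+\tau(Dv+rv)+\tau^2vv_w,\qquad (Dv+rv)J=(vJ)_y .
\end{equation}
Stationarity therefore means that, for some $k$,
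\[
\int\bigl(G_0'(\theta)(vJ)_y+k\,vJ\bigr)\,dy\,ds=0\qquad\text{for all }v\in C_c^1 .
\]
By mollification in $(y,s)$, this extends to compactly supported $v$ for which $v$ and $v_y$ are continuous. So $vJ$ can be any test function, and the condition is $\partial_yG_0'(\theta)=k$. This is \eqref{eq:ruling}.

If $k=1$, the leaves are $\eta(s)\ast\gamma(t)$, with $\sinh t=y-y_0(s)$. The identity
\[
\phi(1,w(1,s))-\phi(0,s)=\sqrt{1+(1-y_0)^2}-\sqrt{1+y_0^2}
\]
shows that $y_0$ is $C^1$, and then so is $\eta$. Differentiating the formula for $w$ shows that $J$ is the left-hand side of \eqref{eq:J}. The case $k=0$ is similar.

Conversely, for data as in the statement, $w(y,s)$ satisfies $w_s>0$ and $|w_{yy}|<1$. Suppose that $w(y_1,s)$ stays bounded as $s\to+\infty$. Since $w(y_1\pm1,s)$ is bounded below, $w_y(y_1,s)$ is bounded. Then $w(0,s)=s$ is bounded, which is absurd. The same holds as $s\to-\infty$. Hence $(y,s)\mapsto(y,w)$ is a $C^1$ diffeomorphism of $\R^2$, and $\phi=w_y$ defines an entire regular surface.
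\end{proof}

\subsection{Stable surfaces and the Bernstein problem}

The choice $x_0=0$, $\theta_0=\tanh s$ gives an entire maximal surface that is not a plane. Rigidity returns when stability is assumed.

\begin{theorem}\label{thm:stable}
For an entire regular surface $\Sigma$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is isoperimetric in some open neighbourhood of $\Sigma$.
\item $\Sigma$ is stable.
\item Either $\Sigma$ is a vertical plane or, up to a dilation and an isometry, $\Sigma=\Sigma_\eta$ for a normalised curve $\eta$ with $a_2\le-|a_1|$ and $a_3\ge0$.
\end{enumerate}
Every curve $\eta$ as in {\normalfont(iii)} occurs. In particular, the only stable entire regular surfaces of zero mean curvature are the spacelike vertical planes.
\end{theorem}
\begin{proof}
A normalised curve has $\dot\eta\ne0$, so the inequalities in (iii) imply \eqref{eq:J}. Conversely, \eqref{eq:J} implies $a_2\le-|a_1|$. Also, (i) implies (ii), because $\phi+\tau v$ is a competitor for small $\tau$.

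Assume (ii), with $k\in\{0,1\}$. By Proposition~\ref{prop:entire}, $\theta$ is $C^1$ and $\theta_w=J_{yy}/J$. From \eqref{eq:variation} and an integration by parts,
\[
-\frac{d^2}{d\tau^2}\Big|_{\tau=0}A(\phi+\tau v)=\int\mathcal Q_s(vJ)\,ds,\qquad
\mathcal Q_s(\psi)=\int G_0''(\theta)\Bigl(\frac{\psi_y^2}J-\frac{J_{yy}\psi^2}{J^2}\Bigr)dy .
\]
Every $\mathcal Q_s$ is nonnegative. Otherwise, for some $v_0\in C_c^1(\R)$, we would have $\mathcal Q_s(v_0J)<0$ on an interval of values of $s$. We could then take $v=v_0(y)\chi(s)$, with $\chi\not\equiv0$ supported in this interval and $\int vJ\,dy\,ds=0$.

The product $G_0''(\theta)J_{yy}$ is independent of $y$: this is clear for $k=0$, and it equals $-a_2$ for $k=1$. It follows that, for every $y_*$, the function $\psi=J-(y-y_*)J_y$ solves the Jacobi equation
\[
\bigl(G_0''(\theta)\psi_y/J\bigr)_y+G_0''(\theta)J_{yy}\psi/J^2=0 .
\]
By Jacobi's necessary condition, $\psi$ cannot have two zeros. If $k=0$ and the positive polynomial $J$ is not constant, take its minimum point as $y_*$. Then $\psi=J(y_*)-\frac12J_{yy}(y-y_*)^2$ has two zeros. Hence $\dot x_0=\dot\theta_0=0$, and $\Sigma$ is a vertical plane. If $k=1$, the choice $y_*=y_0$ gives
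\begin{equation}\label{eq:psi}
\psi=a_3-a_2/\cosh t .
\end{equation}
This is positive at $t=0$ by \eqref{eq:J}, so it has two zeros if $a_3<0$. This proves (iii).

Assume (iii). A vertical plane is calibrated by a left-invariant field. For $\Sigma_\eta$, consider the $C^1$ map
\[
(\tau,y,s)\longmapsto\eta(s)\ast[\tau,0,0]\ast\gamma(t)=\bigl[w_y(y,s)+\tau,\ y,\ w(y,s)+\tau(y-y_0(s))\bigr].
\]
At $\tau=0$ its Jacobian is the function \eqref{eq:psi}, which is now positive. As $\Sigma_\eta$ is properly embedded, the map is a diffeomorphism from a neighbourhood of $\{\tau=0\}$ onto a neighbourhood $\cU$ of $\Sigma_\eta$. Thus $t$ is a $C^1$ function on $\cU$. Define
\begin{equation}\label{eq:WT}
W=\cosh t\,X+\sinh t\,Y,\qquad T=\sinh t\,X+\cosh t\,Y .
\end{equation}
The field $T$ is the velocity of the translates of $\gamma$ that foliate $\cU$, so $\Div W=Tt=1$. On $\Sigma_\eta$, the field $W$ is the normal. By Lemma~\ref{lem:calibration}, $\Sigma_\eta$ is a $1$-maximiser in $\cU$.
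\end{proof}

Example~\ref{ex:sharp} shows that the last assertion of the theorem fails without a regularity assumption, even for global maximisers.

\subsection{Surfaces with prescribed asymptotic values}

We now construct global maximisers by calibrating with a foliation, as in \cite{Rit12}, and prove uniqueness with barriers, in the spirit of \cite{Tre82}. Set
\[
x_\pm=x\pm y,\qquad \rho=x_+x_-,\qquad z_\pm=\rho/2\pm2z,\qquad \Omega=\{x_+>0,\ x_->0\}.
\]
Fix bounded functions $f_\pm\in C^1(\R)$ with $|f_\pm'|\le1$, and define on $\Omega$
\[
\ell_\pm=z_\pm+\log\rho-f_\pm(\log x_\pm),\qquad \ell=\min(\ell_+,\ell_-).
\]
An achronal graph has \emph{asymptotic values} $f_\pm$ if it lies in $\Omega$ and $\ell\to0$ on it as $\rho+|z|\to\infty$. This is condition \eqref{eq:asymptotics}.

\begin{theorem}\label{thm:asymptotic}
There is exactly one $1$-maximiser $\phi$ in $\heis$ with asymptotic values $f_\pm$. Its graph is an entire regular surface, and
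\begin{equation}\label{eq:strict}
A(u)-A(\phi)<\int(u-\phi)
\end{equation}
for every achronal $u\ne\phi$ that agrees with $\phi$ outside a bounded set.
\end{theorem}
\begin{proof}
\emph{Step 1: construction.} The functions $h_\pm(a)=\log a-f_\pm(\log a)$ are nondecreasing and tend to $-\infty$ as $a\to0$. Let $P\in\Omega$ have $\rho>1$, and let $-\log x_-<t<\log x_+$. The point $\widehat P=P\ast\gamma(t)^{-1}$ lies in $\Omega$ and has coordinates
\[
\hat x_\pm=x_\pm-e^{\pm t},\qquad \hat z_\pm=z_\pm+\tfrac12\mp t-x_\mp e^{\pm t}.
\]
Put $F_\pm(P,t)=\hat z_\pm+\frac12+h_\pm(\hat x_\pm)$. With $U_\pm=\frac12(X\pm Y)$ and $B_\pm=(x_\mp+h_\pm'(\hat x_\pm))e^{\pm t}>1$, we compute
\[
\partial_tF_\pm=\mp(1+B_\pm),\qquad U_\pm F_\pm=B_\pm e^{\mp t},\qquad U_\mp F_\pm=-e^{\pm t}.
\]
The difference $F_--F_+$ increases from $-\infty$ to $+\infty$ in $t$. It thus vanishes at a unique $t=t(P)$, which is a $C^1$ function of $P$. The common value $\lambda(P)=\max_t\min(F_+,F_-)$ is also $C^1$, and
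\[
U_\pm\lambda=e^{\mp t}\,\frac{B_+B_--1}{2+B_++B_-}>0 .
\]
Moreover, $\lambda\to-\infty$ at the points of $\{\rho=1\}$, and $\lambda\to+\infty$ along the positive $x$-axis. Hence each $\{\lambda>c\}$ is a future set $E_{\phi_c}$. Its boundary is an entire regular surface, whose normal is the field $W$ of \eqref{eq:WT}. We set $\phi=\phi_0$.

\emph{Step 2: strict maximality.} The functions $F_\pm$ depend only on $\widehat P$. Therefore $t(\widehat P\ast\gamma(\tau))=\tau$ for all $\tau$, where $\widehat P=P\ast\gamma(t(P))^{-1}$. The orbits of $T$ are thus complete translates of $\gamma$, and $\Div W=1$ on $\{\rho>1\}$. On the rest of $\Omega$ put $t=\frac12\log(x_+/x_-)$. This extends $W$ continuously, with $\Div W=\rho^{-1/2}$ there. By continuity, the divergence has no singular part on $\{\rho=1\}$.

Let $u$ agree with $\phi_c$ outside a bounded set. Then $\overline{E_u}\subseteq\Omega$. Indeed, from a point of $\overline{E_u}$ with $x_\mp\le0$, the forward orbit of $U_\pm$ would be an unbounded subset of $\overline{E_u}\setminus\Omega$. Since $\Div W\ge1$, with equality on $E_{\phi_c}$, Lemma~\ref{lem:calibration} gives $A(u)-A(\phi_c)\le\int(u-\phi_c)$. If equality holds, then $E_u\subseteq\{\rho>1\}$ and $\nu_u=W$ almost everywhere. So $T(\one_{E_u}-\one_{E_{\phi_c}})=0$ on $\{\rho>1\}$. This function has bounded support and the orbits of $T$ diverge, so it vanishes. We have proved \eqref{eq:strict} for every $\phi_c$.

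\emph{Step 3: asymptotic values.} Put $s_\pm=e^{\pm t}/x_\pm\in(0,1)$, so that $s_+s_-=1/\rho$. Since $0\le ah_\pm'(a)\le2$,
\[
\ell_\pm+1+\log s_\mp-1/s_\mp+2\log(1-s_\pm)\le F_\pm\le\ell_\pm .
\]
In particular $\lambda\le\ell$. Let $\rho\to\infty$, suppose that $\ell=\ell_+$, and note that $\ell_++\ell_-=\rho+2\log\rho+O(1)$. If $\ell\le10$, the choice $s_-=1-\rho^{-1/2}$ gives $F_+\ge\ell-o(1)$ and $F_-\to\infty$. If $\ell\ge10$, the choice $s_-=1/3$ gives $F_+\ge6$ and $F_-\to\infty$. The case $\ell=\ell_-$ is symmetric. Consequently,
\begin{equation}\label{eq:lambda}
\min(\lambda,1)-\min(\ell,1)\to0\qquad\text{uniformly as }\rho\to\infty .
\end{equation}
Where $\ell$ is bounded below, $\rho+|z|\to\infty$ forces $\rho\to\infty$. Hence $\phi$ has asymptotic values $f_\pm$.

\emph{Step 4: uniqueness.} Let $u$ be a $1$-maximiser in $\heis$ whose graph $\Sigma$ has these asymptotic values. Fix $0<c<1$ and $\delta>0$. By \eqref{eq:lambda}, we have $|\lambda|<c$ on $\Sigma$ outside some set $\Sigma^M=\Sigma\cap\{\rho+|z|\le M\}$. The left translation $L_\delta$ by $(\delta,0,0)$ acts by
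\[
x_\pm\mapsto x_\pm+\delta,\qquad z_\pm\mapsto z_\pm+\delta x_\pm+\delta^2/2 .
\]
It increases $F_\pm$, and hence $\lambda$. Define $\phi',\phi''$ by
\[
E_{\phi'}=L_\delta E_{\phi_c}\subseteq E_{\phi_c},\qquad E_{\phi''}=L_\delta^{-1}E_{\phi_{-c}}\supseteq E_{\phi_{-c}} .
\]
The set $\Sigma\cap E_{\phi'}$ is contained in $\Sigma^M\cap\{x_+,x_->\delta\}$, which is bounded. If $P\in\Sigma^M$ diverges, then $\rho(L_\delta P)\to\infty$ and $z_\pm(L_\delta P)\ge-2M$, so $\ell(L_\delta P)\to\infty$. By \eqref{eq:lambda}, $\Sigma\setminus E_{\phi''}$ is therefore bounded too. Thus $\{u>\phi'\}$ and $\{u<\phi''\}$ are bounded.

For all but countably many $c$, the sets $\{u=\phi'\}$ and $\{u=\phi''\}$ are null. Then $u_1=\min(u,\phi')$ and $u_2=\max(u,\phi')$ are competitors for $u$ and $\phi'$ respectively, and
\[
\Bigl(A(u_1)-A(u)-\int(u_1-u)\Bigr)+\Bigl(A(u_2)-A(\phi')-\int(u_2-\phi')\Bigr)=0 .
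\]
Both terms are nonpositive, so both vanish. Step 2 gives $u_2=\phi'$, that is, $u\le\phi'$. In the same way $u\ge\phi''$. Letting $c,\delta\to0$, we obtain $u=\phi$.
\end{proof}

We conclude by locating the conjectured maximisers of \cite{BPZ26} in this family. For $C>0$, they are
\[
S_{(C,0)}=\Bigl\{\bigl(\cosh(t+s)+C\cosh s,\ \sinh(t+s)+C\sinh s,\ \tfrac12(t+C\sinh t)\bigr):s,t\in\R\Bigr\}.
\]

\begin{corollary}
The surface $S_{(C,0)}$ is the unique $1$-maximiser in $\heis$ with asymptotic values $f_\pm\equiv\frac12(C^2+1)+\log C$. If $f_+$ or $f_-$ is not constant, the surface of Theorem~\ref{thm:asymptotic} is isoperimetric in $\heis$ but is invariant under no nontrivial one-parameter group of isometries. In particular, it is not the image of any $S_{(C,0)}$ under isometries and dilations.
\end{corollary}
\begin{proof}
For the stated constants, the solutions of $F_+=F_-=0$ are $\widehat P=(C\cosh s,C\sinh s,-s/2)$, $s\in\R$. The points $\widehat P\ast\gamma(t+s)$ form $S_{(C,0)}$.

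For general data, \eqref{eq:lambda} shows that the surface has points with both signs of $z$ over every point of the quadrant $\{x>|y|\}$ with $\rho$ large. It therefore determines $f_\pm$, and the infima of $x_+$ and $x_-$ on it are zero. An isometry in the identity component is a boost followed by a left translation \cite[Theorem~2.1]{BPZ26}. If it preserves the surface, it preserves these infima, so the translation is vertical. It then replaces $f_\pm$ by $f_\pm(\,\cdot\mp a)\pm b$, where $a$ is the boost parameter and $b/2$ is the vertical displacement. Invariance and boundedness of $f_\pm$ force $b=0$. A nontrivial one-parameter group of such maps contains all the boosts, and this forces both functions to be constant.
\end{proof}

\begin{thebibliography}{CCM09}
\addcontentsline{toc}{section}{References}
\small

\bibitem[BE99]{BE99} H.~Bahn and P.~Ehrlich. A Brunn--Minkowski type theorem on the Minkowski spacetime. \emph{Canad. J. Math.} 51 (1999).

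\bibitem[BSV07]{BSV07} V.~Barone Adesi, F.~Serra Cassano and D.~Vittone. The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations. \emph{Calc. Var. Partial Differential Equations} 30 (2007).

\bibitem[Bar88]{Bar88} R.~Bartnik. Regularity of variational maximal surfaces. \emph{Acta Math.} 161 (1988).

\bibitem[BS82]{BS82} R.~Bartnik and L.~Simon. Spacelike hypersurfaces with prescribed boundary values and mean curvature. \emph{Comm. Math. Phys.} 87 (1982).

\bibitem[BSS19]{BSS19} F.~Bonsante, A.~Seppi and P.~Smillie. Complete CMC hypersurfaces in Minkowski $(n+1)$-space. arXiv:1912.05477.

\bibitem[BPZ26]{BPZ26} S.~Borza, A.~Pinamonti and O.~Zoghlami. Constant mean curvature surfaces in the sub-Lorentzian Heisenberg group. arXiv:2605.31397.

\bibitem[BRZ25]{BRZ25} S.~Borza, C.~Rigoni and O.~Zoghlami. Hausdorff dimension and failure of synthetic curvature bounds in the sub-Lorentzian Heisenberg group. arXiv:2509.06563.

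\bibitem[Cal70]{Cal70} E.~Calabi. Examples of Bernstein problems for some nonlinear equations. \emph{Proc. Sympos. Pure Math.} 15 (1970).

\bibitem[CCM09]{CCM09} L.~Capogna, G.~Citti and M.~Manfredini. Regularity of non-characteristic minimal graphs in the Heisenberg group $\heis^1$. \emph{Indiana Univ. Math. J.} 58 (2009).

\bibitem[CM24]{CM24} F.~Cavalletti and A.~Mondino. A sharp isoperimetric-type inequality for Lorentzian spaces satisfying timelike Ricci lower bounds. arXiv:2401.03949.

\bibitem[CKL26]{CKL26} W.-C.~Chen, W.-T.~Kao and C.-K.~Lien. The sharp isoperimetric inequality in the first Heisenberg group. arXiv:2610.07632.

\bibitem[CHY09]{CHY09} J.-H.~Cheng, J.-F.~Hwang and P.~Yang. Regularity of $C^1$ smooth surfaces with prescribed $p$-mean curvature in the Heisenberg group. \emph{Math. Ann.} 344 (2009).

\bibitem[CY76]{CY76} S.-Y.~Cheng and S.-T.~Yau. Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces. \emph{Ann. of Math.} 104 (1976).

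\bibitem[CL12]{CL12} M.~Cicalese and G.~P.~Leonardi. A selection principle for the sharp quantitative isoperimetric inequality. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem[FSS01]{FSS01} B.~Franchi, R.~Serapioni and F.~Serra Cassano. Rectifiability and perimeter in the Heisenberg group. \emph{Math. Ann.} 321 (2001).

\bibitem[GR15]{GR15} M.~Galli and M.~Ritor\'e. Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\heis^1$. \emph{Adv. Math.} 285 (2015).

\bibitem[GN96]{GN96} N.~Garofalo and D.-M.~Nhieu. Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces. \emph{Comm. Pure Appl. Math.} 49 (1996).

\bibitem[Giu03]{Giu03} E.~Giusti. \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.

\bibitem[Gro06]{Gro06} M.~Grochowski. Reachable sets for the Heisenberg sub-Lorentzian structure on $\R^3$. An estimate for the distance function. \emph{J. Dyn. Control Syst.} 12 (2006).

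\bibitem[HRR10]{HRR10} A.~Hurtado, M.~Ritor\'e and C.~Rosales. The classification of complete stable area-stationary surfaces in the Heisenberg group $\heis^1$. \emph{Adv. Math.} 224 (2010).

\bibitem[KS04]{KS04} B.~Kirchheim and F.~Serra Cassano. Rectifiability and parameterization of intrinsic regular surfaces in the Heisenberg group. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 3 (2004).

\bibitem[LU68]{LU68} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva. \emph{Linear and Quasilinear Elliptic Equations}. Academic Press, 1968.

\bibitem[NS19]{NS19} S.~Nicolussi and F.~Serra Cassano. The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group. \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem[Rit09]{Rit09} M.~Ritor\'e. Examples of area-minimizing surfaces in the sub-Riemannian Heisenberg group $\heis^1$ with low regularity. \emph{Calc. Var. Partial Differential Equations} 34 (2009).

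\bibitem[Rit12]{Rit12} M.~Ritor\'e. A proof by calibration of an isoperimetric inequality in the Heisenberg group $\heis^n$. \emph{Calc. Var. Partial Differential Equations} 44 (2012).

\bibitem[RR08]{RR08} M.~Ritor\'e and C.~Rosales. Area-stationary surfaces in the Heisenberg group $\heis^1$. \emph{Adv. Math.} 219 (2008).

\bibitem[Tre82]{Tre82} A.~E.~Treibergs. Entire spacelike hypersurfaces of constant mean curvature in Minkowski space. \emph{Invent. Math.} 66 (1982).

\bibitem[You22]{You22} R.~Young. Area-minimizing ruled graphs and the Bernstein problem in the Heisenberg group. \emph{Calc. Var. Partial Differential Equations} 61 (2022).

\end{thebibliography}
\end{document}
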